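\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Ind}{Ind}

\title{A short proof of the Siemons--Smith theorem\\ on the incidence homology of finite projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siemons and Smith decomposed the incidence homology of a finite projective space, in cross characteristic, into irreducible $\GL(n,q)$-modules. We give a short, self-contained proof. Explicit cycles exhibit the expected direct sum as a subquotient of the homology, and two averaging arguments show that there is no room for any further composition factor. The proof also gives the isomorphism explicitly.
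\end{abstract}

\section{Introduction}

Let $q$ be a prime power and $F$ a field of characteristic $p>0$ not dividing $q$. Put $[j]=1+q+\dots+q^{j-1}$ and $[j]!=[1][2]\cdots[j]$. Let $m\ge2$ be the least positive integer with $[m]=0$ in $F$.

Let $V=\Fq^n$ and $G=G_n=\GL(V)$. Let $M_k=M^n_k$ be the permutation $FG$-module on the $k$-dimensional subspaces of $V$, which is zero unless $0\le k\le n$, and let $M=\bigoplus_k M_k$. We write $f(x)$ for the coefficient of the subspace $x$ in $f\in M$. We give $M$ the bilinear form for which the subspaces are orthonormal.

Let $\pa x$ be the sum of the hyperplanes of $x$, and let $ux$ be the sum of the subspaces having $x$ as a hyperplane. The maps $\pa$ and $u$ are adjoint $FG$-endomorphisms of $M$. Counting flags gives
\begin{equation}\label{eq:power}
\pa^jx=[j]!\sum_{y\subseteq x,\ \dim x/y=j}y ,
\end{equation}
so $\pa^m=0$. For $k\in\mathbb Z$ and $0\le i\le m$ the \emph{incidence homology} is
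\[
H^n_{k,i}=(M_k\cap\ker\pa^i)\,\big/\,\pa^{m-i}M_{k+m-i}.
\]
Elements of the numerator and denominator are called cycles and boundaries. The homology is zero for $i=0$ and $i=m$, and we assume $0<i<m$ from now on.

For $0\le s\le n/2$, the Specht module $S_s=S^{(n-s,s)}$ consists of the elements of $M_s$ killed by every $FG$-homomorphism $M_s\to M_j$ with $j<s$ (James \cite{J}; see also \cite[\S1]{G}). Put
\[
R_s=S_s\cap S_s^\perp,\qquad D^{(n-s,s)}=S_s/R_s .
\]
These quotients are the standard two-part irreducibles of $G$. Finally, let
\[
I^n_{k,i}=\{\,s\in\mathbb Z_{\ge0}\ :\ k-i<s\le k\le n-s<k+m-i\,\}.
\]

\begin{theorem}\label{thm:main}
The map $(f_s)_s\mapsto\sum_s u^{k-s}f_s$, where $f_s\in S_s$, induces an isomorphism of $FG$-modules
\[
\bigoplus_{s\in I^n_{k,i}}D^{(n-s,s)}\ \cong\ H^n_{k,i},
\]
and each summand is absolutely irreducible.
\end{theorem}

Rewriting the index set gives the main theorem of Siemons and Smith \cite[Theorem~3]{SS}, together with their duality theorem \cite[Theorem~2]{SS}. As they do, we set $D^{(a,b)}=D^{(b,a)}$ and take this module to be zero if $a$ or $b$ is negative.

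\begin{corollary}[Siemons--Smith]\label{cor:SS}
Let $0\le k\le n$. Then $H^n_{k,i}\ne0$ if and only if $n<2k+m-i<n+m$. In that case
\[
H^n_{k,i}\cong\bigoplus_t D^{(n-t,t)},\qquad \max(k,\,n-k)\le t\le\min(n-k+i,\ k+m-i)-1,
\]
and $H^n_{k,i}\cong H^n_{n-k,\,m-i}\cong H^n_{k,\,2k-n+m-i}$.
\end{corollary}

The four cases defining the interval $T_{k,i}$ in \cite{SS} are the four ways of evaluating this maximum and minimum.

\paragraph{Previous work.}
The vanishing statement is due to Mnukhin and Siemons \cite{MS}. It is closely related to the rank formula of Frumkin and Yakir \cite{FY}. Tessler and Tzalik \cite{TT} recently reproved the vanishing for $m=2$ by a cone construction. For the analogous problem on subsets of a set, see Bell, Jones and Siemons \cite{BJS} and Chan and Wong \cite{CW}.

The only earlier proof of the decomposition that I know is that of Siemons and Smith \cite{SS} (see also \cite{SS2}). They first prove a three-term branching rule for the homology, using James's restriction theorems \cite[9.11, 10.5, 10.16]{J}. They identify certain extreme homology modules using his results on composition factors and on the branching of irreducibles \cite[16.3, 16.9]{J}. They then prove two injectivity statements, two identities for Betti numbers and the two dualities, and assemble the remaining modules by a further induction.

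\paragraph{What is new.}
The contribution is the proof, and with it the explicit map in Theorem~\ref{thm:main}. There are two steps.
\begin{enumerate}
\item The direct sum is a subquotient of $H^n_{k,i}$, by a computation with the bilinear form (Section~\ref{sec:lower}).
\item $H^n_{k,i}$ has at most $|I^n_{k,i}|$ composition factors (Section~\ref{sec:upper}).
\end{enumerate}
The main new ingredient is Lemma~\ref{lem:trivial}, which bounds the number of composition factors on which $\SL(V)$ acts trivially. It lets us count composition factors without identifying them.

None of the theorems of James listed above is used, nor are the three-term branching rule, Betti numbers or comparison maps between different $H^n_{k,i}$. Vanishing, semisimplicity, both dualities and the irreducibility of the summands all follow from the count. About the submodule $S_s$ we need only the easy property \eqref{eq:S} below and the fact that $S_s\ne R_s$, which we reprove.

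Two tools are borrowed, and are proved here in a few lines each. The commutator of $\pa$ and $u$ is classical; see for example \cite{T}. The Fourier decomposition in Lemma~\ref{lem:fourier} goes back to James \cite{J}. It is the easy part of the branching rule \cite[Lemma~3.4]{SS}, and appears over $\mathbb C$ in \cite{Sr}. For completeness, Section~\ref{sec:branch} also proves the full branching rule, so that all three theorems in the introduction of \cite{SS} are covered.

\section{Explicit cycles}\label{sec:lower}

Sending a subspace to the sum of its $j$-dimensional subspaces is an $FG$-homomorphism. Hence
\begin{equation}\label{eq:S}
\sum_{x\supseteq z}f(x)=0\qquad\text{whenever $f\in S_s$ and $\dim z<s$.}
\end{equation}
In particular $\pa S_s=0$.

\begin{lemma}\label{lem:up}
Let $f\in S_s$. Then
\begin{enumerate}
\item[(a)] $\pa u^jf=q^s[j][n-2s-j+1]\,u^{j-1}f$ for $1\le j\le n-2s$;
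\item[(b)] $u^jf=0$ for $j>n-2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two distinct $d$-spaces span a $(d+1)$-space exactly when they meet in a $(d-1)$-space. So the off-diagonal entries of $\pa u-u\pa$ cancel, and this operator acts on $M_d$ as the scalar $[n-d]-[d]$. As $\pa f=0$, the vector $\pa u^jf$ is $u^{j-1}f$ times
\[
\sum_{a=0}^{j-1}\bigl([n-s-a]-[s+a]\bigr)
=\sum_{a=0}^{j-1}\bigl([n-s-j+1+a]-[s+a]\bigr)
=\sum_{a=0}^{j-1}q^{s+a}[n-2s-j+1].
\]

(b) We may assume $s+j\le n$. Let $y$ be an $(s+j)$-space. It is an intersection of hyperplanes $h_1,\dots,h_c$ of $V$, where $c=n-s-j<s$. An $s$-space not contained in $h_a$ has exactly $q^{s-1}$ one-dimensional subspaces $\ell$ outside $h_a$. So, as functions of an $s$-space $x$,
\[
\one_{x\subseteq y}=\prod_{a=1}^{c}\Bigl(1-q^{1-s}\sum_{\ell\not\subseteq h_a}\one_{\ell\subseteq x}\Bigr).
\]
On expanding, this is a linear combination of functions $\one_{z\subseteq x}$ with $\dim z\le c<s$. By \eqref{eq:power} and \eqref{eq:S}, $(u^jf)(y)=[j]!\sum_{x\subseteq y}f(x)=0$.
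\end{proof}

\begin{proposition}\label{prop:lower}
Let $I=I^n_{k,i}$. The map $(f_s)\mapsto\sum u^{k-s}f_s$ induces an $FG$-homomorphism $\phi\colon\bigoplus_{s\in I}S_s\to H^n_{k,i}$, and $\ker\phi\subseteq\bigoplus_{s\in I}R_s$.
\end{proposition}

\begin{proof}
Let $s\in I$ and $f\in S_s$. Adding $k-s<i$ and $n-s-k<m-i$ gives $n-2s<m$, so the scalars in Lemma~\ref{lem:up}(a) are nonzero. Since $0\le k-s\le n-2s$, there is a constant $c_s\ne0$ with
\[
\pa^{k-s}u^{k-s}f=c_sf,\qquad\text{and so}\qquad \pa^{j}u^{k-s}f=0\quad\text{for } j>k-s.
\]
In particular $u^{k-s}f$ is a cycle, and $\phi$ is defined. By adjointness, the same equations show that for $t\in I$ and $f'\in S_t$,
\begin{equation}\label{eq:orth}
\langle u^{k-s}f,\,u^{k-t}f'\rangle=
\begin{cases}c_s\langle f,f'\rangle&\text{if }s=t,\\ 0&\text{if }s\ne t.\end{cases}
\end{equation}
Also $u^{m-i}u^{k-s}f=0$ by Lemma~\ref{lem:up}(b), because $k+m-i>n-s$. Thus $u^{k-s}f$ is orthogonal to every boundary. If $\sum_t u^{k-t}f_t$ is a boundary, \eqref{eq:orth} therefore gives $\langle f,f_s\rangle=0$ for all $f\in S_s$. That is, $f_s\in R_s$.
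\end{proof}

\section{Counting composition factors}\label{sec:upper}

In this section $F$ is algebraically closed. Call a composition factor \emph{small} if $\SL(V)$ acts trivially on it, and \emph{large} otherwise.

\begin{lemma}\label{lem:trivial}
$H^n_{k,i}$ has at most one small composition factor, and has none unless $0\in I^n_{k,i}$.
\end{lemma}

\begin{proof}
Let $r=\min(n,m-1)$, so that $[r]!\ne0$ and $\pa^{r+1}=0$. Let $W$ be the span of the first $r$ standard basis vectors. Let $A$ be the group of all $g\in G$ that preserve $W$ and act trivially on $V/W$, and let $C\subseteq M$ be the space of $A$-fixed vectors.

\emph{The homology of $C$.} The $A$-orbits on subspaces are the sets
\[
O(y,j)=\{x:\ x+W=y,\ \dim y/x=j\}\qquad(W\subseteq y\subseteq V,\ \ 0\le j\le r).
\]
Indeed, an element of $A$ can act arbitrarily on $W$, and can add arbitrary vectors of $W$ to the basis vectors of a complement. Each $y\supseteq W$ is fixed by $A$. By \eqref{eq:power}, $\pa^jy$ is $[j]!$ times the sum of $O(y,j)$, plus a combination of sums of orbits $O(y',j')$ with $y'\subsetneq y$. Hence the strings
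\[
y,\ \pa y,\ \dots,\ \pa^ry\qquad(W\subseteq y\subseteq V)
\]
together form a basis of $C$.

A string with $\dim y=d$ contributes one dimension to the homology $H_{k,i}(C)$ if
\[
k-i<d-r\le k\le d<k+m-i,
\]
and contributes nothing otherwise. These inequalities force $r\le m-2$, hence $r=n$ and $y=V$. They then say that $0\in I^n_{k,i}$. So $\dim H_{k,i}(C)\le1$, and $H_{k,i}(C)=0$ unless $0\in I^n_{k,i}$.

\emph{Averaging into $C$.} Let $B$ and $U$ be the upper triangular and upper unitriangular subgroups of $G$, acting on column vectors. By echelon form, each $U$-orbit of subspaces contains a coordinate subspace, which is fixed by all diagonal matrices. So $U$ and $B$ have the same orbits, and the same fixed vectors in $M$.

The index of $A\cap B$ in $A$ is the number $[r]!$ of complete flags in $W$. Choose a left transversal $\Gamma$. By rescaling first columns we may take $\Gamma\subseteq\SL(V)$. Put
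\[
\varepsilon=\Bigl(\sum_{g\in\Gamma}g\Bigr)\Bigl(\sum_{h\in U}h\Bigr)\in F\,\SL(V).
\]
The right-hand factor maps $M$ to $B$-fixed vectors, and the left-hand factor maps these to $A$-fixed vectors. So $\varepsilon$ maps cycles to cycles in $C$, and its rank on $H^n_{k,i}$ is at most $\dim H_{k,i}(C)$. On each small composition factor, $\varepsilon$ acts as the nonzero scalar $[r]!\,q^{n(n-1)/2}$. So its rank is at least the number of small factors.
\end{proof}

For the large factors, write $V=\Fq v\oplus V'$ with $v\neq 0$. For $\alpha\in(V')^*$, let $t_\alpha\in G$ fix $v$ and send each $w\in V'$ to $w+\alpha(w)v$. These elements form an abelian group $N$ of order $q^{n-1}$. Fix a nontrivial character $\psi\colon(\Fq,+)\to F^\times$. The primitive idempotents of $FN$ are
\[
e_w=q^{1-n}\sum_\alpha\psi(-\alpha(w))\,t_\alpha\qquad(w\in V').
\]
They sum to $1$, and $ge_wg^{-1}=e_{gw}$ for $g\in\GL(V')$.

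When $n\ge2$, fix a nonzero $w\in V'$ and let $Q$ be its stabiliser in $\GL(V')$. The group $Q$ commutes with $e_w$ and maps onto $\GL(V'/\Fq w)=G_{n-2}$.

\begin{lemma}\label{lem:fourier}
Let $n\ge2$. There are $FQ$-isomorphisms $e_wM^n_k\cong M^{n-2}_{k-1}$ that commute with $\pa$. Consequently $e_wH^n_{k,i}\cong H^{n-2}_{k-1,i}$, and $H^n_{k,i}$ has at most $\len H^{n-2}_{k-1,i}$ large composition factors.
\end{lemma}

\begin{proof}
Subspaces containing $v$ are fixed by $N$, so $e_w$ kills them. Any other subspace is the graph of a linear form on a unique $y\subseteq V'$, and so lies in the orbit $Ny$. The stabiliser of $y$ is $\{t_\alpha:\alpha|_y=0\}$. The character $t_\alpha\mapsto\psi(\alpha(w))$ is trivial on it exactly when $w\in y$. Hence $e_wy\ne0$ exactly when $w\in y$, and these vectors form a basis of $e_wM$.

The map $e_wy\mapsto y/\Fq w$ is $Q$-equivariant. It commutes with $\pa$, because in $\pa e_wy=e_w\pa y$ only the hyperplanes of $y$ that contain $w$ survive. The functor $X\mapsto e_wX$ is exact, so the statement about homology follows.

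By exactness, it remains only to show that a composition factor $X$ with $e_wX=0$ is small. Conjugating by $\GL(V')$ gives $e_{w'}X=0$ for all $w'\ne0$, so $N$ acts trivially on $X$. The $G$-conjugates of $N$ contain all transvections, and these generate $\SL(V)$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\len H^n_{k,i}\le|I^n_{k,i}|$.
\end{proposition}

\begin{proof}
If $n\le1$, every factor is small and Lemma~\ref{lem:trivial} applies. Let $n\ge2$. The map $s\mapsto s-1$ is a bijection from $I^n_{k,i}\setminus\{0\}$ to $I^{n-2}_{k-1,i}$. By Lemma~\ref{lem:fourier} and induction there are at most $|I^n_{k,i}\setminus\{0\}|$ large factors. By Lemma~\ref{lem:trivial} there are at most $|I^n_{k,i}\cap\{0\}|$ small ones.
\end{proof}

\section{Proof of the theorem}

It is standard that $D^{(n-s,s)}\ne0$ \cite{J}, but here is a quick proof. The definition commutes with field extension, so let $F$ be algebraically closed. Embed $G_{n-2}$ in $Q$ by choosing a complement to $\Fq w$ in $V'$, and apply Lemma~\ref{lem:fourier} $s$ times. The product of the resulting commuting idempotents is an idempotent $E\in FG$ with $EM^n_j\cong M^{n-2s}_{j-s}$ for all $j$. Thus $EM_s\ne0$, while $E$ kills $M_j$ for $j<s$. Its adjoint $E^*\in FG$, obtained by inverting group elements, also kills these $M_j$. So $EM_s$ and $E^*M_s$ lie in $S_s$, and
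\[
\langle EM_s,E^*M_s\rangle=\langle EM_s,M_s\rangle\ne0.
\]
Hence $S_s\ne R_s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be arbitrary again, and let $I=I^n_{k,i}$. Extending scalars commutes with homology and cannot decrease length, so Proposition~\ref{prop:upper} holds over $F$. With Proposition~\ref{prop:lower} it gives
\[
|I|\ \ge\ \len H^n_{k,i}\ \ge\ \len(\operatorname{im}\phi)\ \ge\ \sum_{s\in I}\len D^{(n-s,s)}\ \ge\ |I| .
\]
So equality holds throughout. Therefore $\phi$ is onto, its kernel is $\bigoplus_{s\in I}R_s$, and each summand is irreducible. The same holds over the algebraic closure of $F$, so each summand is absolutely irreducible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SS}]
The set $I^n_{k,i}$ consists of the integers $s\ge0$ with
\[
\max(k-i,\ n-k-m+i)<s\le\min(k,\ n-k).
\]
For $0\le k\le n$ it is nonempty exactly when $k-i<n-k$ and $n-k-m+i<k$, that is, when $n<2k+m-i<n+m$. Substituting $t=n-s$ gives the stated range of $t$, the terms with $t>n$ being zero by convention. Finally, neither the maximum nor the minimum changes when $(k,i)$ is replaced by $(n-k,\,m-i)$ or by $(k,\,2k-n+m-i)$.
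\end{proof}

\section{Supplement: the branching rule}\label{sec:branch}

Nothing above depends on this section. We keep the notation of Lemma~\ref{lem:fourier}, with $G_{n-1}=\GL(V')$. The change of variables in the proof is that of \cite[Lemma~3.3]{SS}.

\begin{proposition}[{\cite[Theorem~1]{SS}}]
For $n\ge1$ there is an isomorphism of $FG_{n-1}$-modules
\[
H^n_{k,i}\cong H^{n-1}_{k,i+1}\oplus H^{n-1}_{k-1,i-1}\oplus\Ind_Q^{G_{n-1}}H^{n-2}_{k-1,i},
\]
where the last term is omitted if $n=1$.
\end{proposition}

A Singer cycle of $G_{n-1}$ is a transversal for $Q$. Accordingly, \cite{SS} writes the last term as the sum of the translates of $H^{n-2}_{k-1,i}$ under a Singer cycle.

\begin{proof}
By the Noether--Deuring theorem, finite-dimensional modules that become isomorphic over an extension field are isomorphic. So we may assume that $F$ is algebraically closed. Then $H^n_{k,i}=\bigoplus_{w\in V'}e_wH^n_{k,i}$. The terms with $w\ne0$ are permuted transitively by $G_{n-1}$, and by Lemma~\ref{lem:fourier} their sum is the induced module.

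The space $e_0M$ has a basis consisting of the vectors $e_0y$ and the subspaces $y\oplus\Fq v$, for $y\subseteq V'$. This identifies $e_0M^n_d$ with $M^{n-1}_d\oplus M^{n-1}_{d-1}$. The hyperplanes of $y\oplus\Fq v$ that do not contain $v$ have sum $q^{\dim y}e_0y$. So in degree $d$ we have $\pa(a,b)=(\pa a+q^{d-1}b,\ \pa b)$, and by induction
\[
\pa^j(a,b)=\bigl(\pa^ja+q^{d-j}[j]\,\pa^{j-1}b,\ \pa^jb\bigr).
\]
In degree $k$ use the coordinates $(a,c)$, where $c=\pa a+q^{k-i}[i]\,b$. This is possible since $[i]\ne0$. The cycles are given by $\pa^{i-1}c=0$ and $\pa^ib=0$, or equivalently by $\pa^{i-1}c=0$ and $\pa^{i+1}a=0$.

Put $j=m-i$. Since $q^k[j]+q^{k-i}[i]=q^{k-i}[m]=0$, the boundary $\pa^j(a',b')$ has coordinates
\[
a=\pa^{j-1}\bigl(\pa a'+q^k[j]\,b'\bigr),\qquad c=\pa^{j+1}a'.
\]
As $[j]\ne0$, the boundaries form the subspace $\pa^{j-1}M^{n-1}_{k+j-1}\oplus\pa^{j+1}M^{n-1}_{k+j}$. Hence $e_0H^n_{k,i}\cong H^{n-1}_{k,i+1}\oplus H^{n-1}_{k-1,i-1}$.
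\end{proof}

\end{document}
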